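# Markovian iteration and time discretization for coupled FBSDEs without weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender and Zhang proved that their Markovian iteration has mean-square error $O(h+mc^m)$ after $m$ iterations with time step $h$. They require weak coupling or strong monotonicity, and $Z$ may not enter the forward equation. We replace their smallness conditions by the existence of a Lipschitz decoupling field, and we improve the bound to $O(h+C^m/m!)$. The resulting number of iterations is optimal within a factor of two. We also prove that the implicit Euler scheme is solvable and has strong order $1/2$ when $Z$ enters both forward coefficients, with Lipschitz data and possibly degenerate diffusion. Finally, we extend the factorial rate to two classes of $Z$-coupled equations.

## 1. Setting and results

Let $W$ be a $k$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$. Consider
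$$
\begin{aligned}
dX_t&=b(t,X_t,Y_t,Z_t)\,dt+\sigma(t,X_t,Y_t,Z_t)\,dW_t, & X_0&=x,\\
dY_t&=-f(t,X_t,Y_t,Z_t)\,dt+Z_t\,dW_t, & Y_T&=g(X_T),
\end{aligned}\tag{1}
$$
with values in $\mathbb R^d\times\mathbb R^q\times\mathbb R^{q\times k}$. Matrices carry the Frobenius norm. Two assumptions are in force throughout.

**(A)** The functions $b,\sigma,f$ are Lipschitz in $(x,y,z)$ and $\frac12$-Hölder in $t$, with constant $K$. We write $\ell$ for the Lipschitz constant of $\sigma$ in $z$.

**(D)** There is a function $u(t,x)$, $L$-Lipschitz in $x$ with $L\ell<1$, such that $u(T,\cdot)=g$ and $\sup_t|u(t,0)|<\infty$. For every $t$ and $\xi\in L^2(\mathcal F_t)$, equation (1) on $[t,T]$ with $X_t=\xi$ has a square-integrable solution satisfying $Y_s=u(s,X_s)$. We call it the *exact solution*.

Condition (D) says that (1) has a regular decoupling field, the standard notion of well-posedness in [MWZZ, FI]. If $\sigma$ does not depend on $z$, then $L$ is unrestricted. The condition holds under the hypotheses of [BZ], by Theorem 6.1 there. It also holds for every $T$ in the uniformly elliptic setting of [De].

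Put $h=T/n$, $t_i=ih$, $\Delta W_i=W_{t_{i+1}}-W_{t_i}$ and $E_i=E[\,\cdot\,|\mathcal F_{t_i}]$. The implicit Euler scheme is
$$
\hat X_{i+1}=\hat X_i+b(t_i,\hat X_i,\hat Y_i,\hat Z_i)h+\sigma(t_i,\hat X_i,\hat Y_i,\hat Z_i)\Delta W_i,\qquad \hat X_0=x,\tag{2}
$$
$$
\hat Z_i=h^{-1}E_i[\hat Y_{i+1}\Delta W_i^\top],\quad \hat Y_i=E_i[\hat Y_{i+1}+hf(t_i,\hat X_i,\hat Y_{i+1},\hat Z_i)],\quad \hat Y_n=g(\hat X_n).\tag{3}
$$
As in [BZ], the error of an approximation is
$$
\mathrm{Err}=\max_{i<n}E\sup_{t\in[t_i,t_{i+1}]}\big(|X_t-\hat X_i|^2+|Y_t-\hat Y_i|^2\big)+\sum_{i<n}E\int_{t_i}^{t_{i+1}}|Z_t-\hat Z_i|^2dt .
$$
We write $\rho(x)=1+|x|^2$ and $\|\phi\|_\rho^2=\sup_x|\phi(x)|^2/\rho(x)$. The positive constants $C,c,h_0$ never depend on $n$, $m$ or the starting point. We always assume $h\le h_0$.

### Previous results

**The iteration.** Bender and Zhang [BZ, Theorems 2.3 and 6.5] prove $\mathrm{Err}\le C\rho(x)(h+mc^m)$ with $c<1$. They assume that $b,\sigma$ do not depend on $z$ and impose two smallness conditions, (3.2) and (5.1) there. Huang and Oosterlee [HO] allow $Z$ in the drift and obtain geometric convergence. They need a nondegenerate $\sigma=\sigma(t)$, $g\in C^{1,1}$, and contraction conditions. Other algorithms reach arbitrary horizons by using a spatial grid and ellipticity [DM], or nested Picard iterations on short intervals [CCD].

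**Discretization and a posteriori estimates.** Such estimates are known under weak coupling [BZ, HL, NHO] and under monotonicity [RSZ1]. Bender and Flierl [BF] recently treated strong coupling. They require a uniformly elliptic $\sigma(t,x,y)$ and a classical PDE solution, and their constants depend on the bound and the Lipschitz constant of the trial control. The underlying $L^2$-regularity of $Z$ is due to Zhang [Zh] in the decoupled case; see [RSZ2, Zho] for coupled equations.

### New results

Suppose first that $b,\sigma$ do not depend on $z$. A *sweep* with feedback $\phi=(\phi_i)_{i<n}$ solves (2) with $\phi_i(\hat X_i)$ in place of $\hat Y_i$, and then solves (3). Both steps are explicit. They give $\hat Y_i=\Phi_i(\hat X_i)$ and $\hat Z_i=\Psi_i(\hat X_i)$, where $\Phi_i(x),\Psi_i(x)$ are the initial values of the sweep started at $(t_i,x)$.

Fix any $R\ge\sup_t\|u(t,\cdot)\|_\rho$, and let $\Pi\phi(x)$ be the projection of $\phi(x)$ on the ball of radius $R\sqrt{\rho(x)}$. The *Markovian iteration* starts from $u^0=0$. Its $m$th sweep uses the feedback $\Pi u^{m-1}$ and returns $(u^m,v^m)=(\Phi,\Psi)$.

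Without $\Pi$, this is the iteration (1.8) of [BZ]. Under their hypotheses $\Pi$ is inactive for large $R$, by their Theorem 4.1. The same is true when $g$ and $f(\cdot,\cdot,0,0)$ are bounded, since the iterates are then uniformly bounded.

**Theorem 1.** *Let $b,\sigma$ be independent of $z$. For every $m\ge1$, the $m$th sweep satisfies*
$$
\max_i\|u_i^m-u(t_i,\cdot)\|_\rho^2\le C\Big(h+\frac{C^m}{m!}\Big),\qquad \mathrm{Err}\le C\rho(x)\Big(h+\frac{C^m}{m!}\Big).\tag{4}
$$
*Conversely, for each $T<1$ there is such an equation with $\mathrm{Err}\ge |x|^2(T^m/m!)^2$ for all $n$ and $m$.*

Thus $(1+o(1))\log n/\log\log n$ sweeps give $\mathrm{Err}=O(h)$, and asymptotically at least half that many are necessary. The bound of [BZ] requires order $\log n$ sweeps.

Now let $b$ and $\sigma$ depend on $z$. A *discrete path* is an adapted square-integrable sequence $(\hat X_i,\hat Y_i)$ such that
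$$\hat X_{i+1}=\hat X_i+\hat b_ih+\hat\sigma_i\Delta W_i$$
for some $\mathcal F_{t_i}$-measurable $\hat b_i,\hat\sigma_i$. Define $\hat Z_i$ by the first formula of (3). Put $\hat f_i=(\hat Y_i-E_i\hat Y_{i+1})/h$ and $\hat\Theta_i=(\hat X_i,\hat Y_i,\hat Z_i)$. The *defect* of the path is
$$
\begin{aligned}
\mathrm{Def}=E|\hat Y_n-g(\hat X_n)|^2+h\sum_{i<n}E\Big[&|\hat b_i-b(t_i,\hat\Theta_i)|^2+|\hat\sigma_i-\sigma(t_i,\hat\Theta_i)|^2\\
&+|\hat f_i-E_if(t_i,\hat X_i,\hat Y_{i+1},\hat Z_i)|^2\Big].
\end{aligned}
$$

**Theorem 2.** *Assume only (A) and (D).*

*(a) Every discrete path with $\hat X_0=x$ satisfies $\mathrm{Err}\le C(h\rho(x)+\mathrm{Def})$. This remains true if $f(t_i,\hat\Theta_i)$ replaces $E_if(t_i,\hat X_i,\hat Y_{i+1},\hat Z_i)$ in the defect.*

*(b) The scheme (2)–(3) has a square-integrable solution, and every such solution satisfies $\mathrm{Err}\le C\rho(x)h$.*

For the deep BSDE method, the second form of the defect is exactly the terminal loss. Part (a) therefore removes the ellipticity, the smoothness and the restrictions on the control from the estimate of [BF]. It also allows $Z$ in $\sigma$.

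**Theorem 3.** *Assume in addition one of the following.*

* ***(E)** $\sigma=\sigma(t,x,y)$ is bounded and $\sigma\sigma^\top\ge cI$. The drift may depend on $z$.*
* ***(S)** $\sigma(t,x,y,0)$ is bounded. The first derivatives of $b,\sigma,f$ in $(x,y,z)$ exist and satisfy the bounds in (A). The derivative $Du$ exists and is Lipschitz in $x$, uniformly in $t$. Both $b$ and $\sigma$ may depend on $z$, and $\sigma$ may degenerate.*

*Then $m$ sweeps for the auxiliary equation of Section 6, followed in case (E) by one forward simulation, give an approximation of (1) that satisfies (4). The forward state remains $d$-dimensional.*

Two ideas drive the proofs. First, we compare each iterate with $u$ instead of with the preceding iterate. No Lipschitz bound on the iterates is then needed, and the error obeys a Volterra inequality. Second, we derive the $L^2$-regularity of $Z$ from the Lyapunov function $\operatorname{tr}(\lambda^2I-P^\top P)^{-1}$, where $P$ is the gradient of a discrete decoupling field.

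**Scope.** As in [BZ], conditional expectations are exact. We do not claim uniqueness in Theorem 2(b). For $Z$-coupled equations outside (E) and (S), we prove Theorem 2 but no a priori rate for an iteration.

## 2. Stability

We write $\|\cdot\|_2$ and $\|\cdot\|_I$ for the norms of $L^2(\Omega)$ and $L^2(I\times\Omega)$. Also, $\operatorname{Var}\xi=E|\xi-E\xi|^2$, and $\operatorname{Var}_i$ is its conditional version given $\mathcal F_{t_i}$.

Consider an exact solution started at $(t,\xi)$, and put $\sigma_s=\sigma(s,X_s,Y_s,Z_s)$. By Lebesgue differentiation, for almost every $s$ we have in $L^2$
$$
X_{s+\varepsilon}-X_s=\sigma_s(W_{s+\varepsilon}-W_s)+o(\sqrt\varepsilon),\qquad Y_{s+\varepsilon}-Y_s=Z_s(W_{s+\varepsilon}-W_s)+o(\sqrt\varepsilon).\tag{5}
$$
The conditional variance of $Y_{s+\varepsilon}=u(s+\varepsilon,X_{s+\varepsilon})$ given $\mathcal F_s$ is at most $L^2E[|X_{s+\varepsilon}-X_s|^2\,|\,\mathcal F_s]$. Hence $|Z_s|\le L|\sigma_s|$. Since $L\ell<1$, it follows that $|Y_s|^2+|Z_s|^2\le C\rho(X_s)$. The usual moment estimates give
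$$
E\sup_s\rho(X_s)\le CE\rho(\xi),\qquad E\sup_{s\le r\le s+\varepsilon}\big(|X_r-X_s|^2+|Y_r-Y_s|^2\big)\le C\varepsilon E\rho(\xi).\tag{6}
$$
In particular, $|u(t,x)-u(s,x)|^2\le C\rho(x)|t-s|$.

**Lemma 4.** *For each $K_0$ there are $\tau_0,C>0$ with the following property. Let $I=[s,t]$ have length $\tau\le\tau_0$. Let*
$$d\mathsf x=\alpha\,dr+\beta\,dW,\qquad d\mathsf y=-\gamma\,dr+\mathsf z\,dW$$
*be square-integrable Itô processes on $I$, and put*
$$N=\big\|\sup_I|\mathsf x|\big\|_2+\big\|\sup_I|\mathsf y|\big\|_2+\|\mathsf z\|_I .$$
*If*
$$
\|\alpha\|_I+\|\gamma\|_I\le K_0N+\varepsilon,\quad \|\beta\|_I\le \ell\|\mathsf z\|_I+K_0\sqrt\tau N+\varepsilon,\quad \|\mathsf y_t\|_2\le L\|\mathsf x_t\|_2+\varepsilon,
$$
*then $N\le C(\|\mathsf x_s\|_2+\varepsilon)$.*

*Proof.* Take $\tau\le1$ and put $a=\|\mathsf x_s\|_2+\varepsilon+\sqrt\tau N$. Then $\|\mathsf x_t\|_2\le\ell\|\mathsf z\|_I+Ca$. The two terms on the left of
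$$\mathsf y_s+\int_I\mathsf z\,dW=\mathsf y_t+\int_I\gamma\,dr$$
are orthogonal, so $(\|\mathsf y_s\|_2^2+\|\mathsf z\|_I^2)^{1/2}\le L\ell\|\mathsf z\|_I+Ca$. Since $L\ell<1$, this gives $\|\mathsf y_s\|_2+\|\mathsf z\|_I\le Ca$. Doob's inequality yields $N\le Ca$, and for small $\tau_0$ the term $\sqrt\tau N$ is absorbed. ∎

Applied on successive intervals, the lemma shows that exact solutions are unique. In every application below, $K_0$ depends only on $K$.

A *block* is an interval of length at most $\tau_0$ with endpoints on the grid. If $h\le\tau_0/2$, each $[t_j,T]$ is a union of at most $1+2T/\tau_0$ consecutive blocks. Induction over such intervals is standard [De, FI].

We interpolate a discrete path as follows. By martingale representation, write $\hat Y_{i+1}-E_i\hat Y_{i+1}=\int_{t_i}^{t_{i+1}}\tilde Z\,dW$. For $r\in[t_i,t_{i+1}]$ set
$$
\tilde X_r=\hat X_i+\hat b_i(r-t_i)+\hat\sigma_i(W_r-W_{t_i}),\qquad \tilde Y_r=\hat Y_i-\hat f_i(r-t_i)+\int_{t_i}^r\tilde Z\,dW .
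$$
Let $\pi$ be the orthogonal projection onto adapted processes that are constant on each grid interval. Then $\pi\tilde Z=\hat Z_i$ on $[t_i,t_{i+1})$, and
$$
\|\pi\tilde Z-Z\|_I\le\|\tilde Z-Z\|_I+\omega_I,\qquad \omega_I:=\min\big(\|Z-\pi Z\|_I,\ \|\tilde Z-\pi\tilde Z\|_I\big).\tag{7}
$$

**Lemma 5.** *Consider a discrete path and an exact solution on a block $I=[s,t]$. Define $N$ as in Lemma 4 for $(\tilde X-X,\tilde Y-Y,\tilde Z-Z)$. Let $\mathrm{Def}_I$ be the part of the sum in $\mathrm{Def}$, in either form, that belongs to $I$. Then*
$$
N\le C\Big(\|\tilde X_s-X_s\|_2+\|\tilde Y_t-u(t,\tilde X_t)\|_2+\sqrt{\mathrm{Def}_I}+\sqrt{hE\rho(X_s)}+\omega_I\Big).
$$

*Proof.* Let $r\in[t_i,t_{i+1}]\subset I$. By (6), each of
$$\hat X_i-X_{t_i},\quad \hat Y_i-Y_{t_i},\quad \hat Y_{i+1}-Y_{t_i},\quad X_r-X_{t_i},\quad Y_r-Y_{t_i}$$
has $L^2$ norm at most $N+C\sqrt{hE\rho(X_s)}$. Together with (A) and (7), this gives the first two hypotheses of Lemma 4, with error term $C(\sqrt{\mathrm{Def}_I}+\sqrt{hE\rho(X_s)}+\omega_I)$. The third follows from
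$$|\tilde Y_t-Y_t|\le L|\tilde X_t-X_t|+|\tilde Y_t-u(t,\tilde X_t)|.\qquad∎$$

## 3. The $L^2$-regularity of $Z$

**Proposition 6.** *The exact solution started at $(t_j,\xi)$ satisfies $\|Z-\pi Z\|^2_{[t_j,T]}\le ChE\rho(\xi)$.*

*Proof.* By (6), it suffices to treat one block $I=[s,t]$, and we may decrease $\tau_0$. Fix $\lambda>L$ with $\lambda\ell<1$.

Mollify $b,\sigma,f$ and $u(t,\cdot)$ in the space variables at radius $h$. This preserves all Lipschitz constants and changes each function by at most $Ch$. In Steps 1–4 we solve the Euler scheme on $I$ for the mollified data and estimate $\tilde Z-\pi\tilde Z$. Step 5 transfers the estimate to $Z$.

**Step 1: one time step.** Fix $i$, write $\Delta W=\Delta W_i$, and put $|(y,z)|_h^2=|y|^2+h|z|^2$. For a square-integrable function $\eta$ of $\Delta W$, define
$$
\begin{aligned}
X^+&=x+b(t_i,x,y,z)h+\sigma(t_i,x,y,z)\Delta W,\\
\mathcal B(x,z,\eta)&=\big(E[\eta+hf(t_i,x,\eta,z)],\ h^{-1}E[\eta\,\Delta W^\top]\big).
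\end{aligned}
$$
For fixed $x$, differences satisfy
$$
\|\delta X^+\|_2\le(\ell+C\sqrt h)\,|(\delta y,\delta z)|_h,\qquad |\delta\mathcal B|_h\le(1+Kh)\|\delta\eta\|_2+Kh|\delta z|.\tag{8}
$$
The second bound uses Bessel's inequality.

Let $U\in C^1$ have Lipschitz constant at most $\lambda$. By (8), the map $(y,z)\mapsto\mathcal B(x,z,U(X^+))$ is a contraction for small $h$. Its fixed point $(y(x),z(x))$ is $C^1$ by the implicit function theorem.

**Step 2: an energy inequality.** Differentiate in a direction $e\in\mathbb R^d$. Let $p,w,J$ be the derivatives of $y(x)$, $z(x)$ and $X^+$ along the fixed point. Put
$$P^+=DU(X^+),\qquad H=P^+J,\qquad \nu=\operatorname{Var}H,\qquad a=|e|+|p|.$$
Since $w=h^{-1}E[H\Delta W^\top]$, we have $h|w|^2\le\nu$. Also,
$$|p-EH|\le Kh(|e|+E|H|+|w|),\qquad E|H|\le|p|+|p-EH|+\sqrt\nu .$$
Finally, $J=e+hB+S\Delta W$ with $|B|\le K(a+|w|)$ and $|S|\le Ka+\ell|w|$. Therefore
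$$
|p-EH|+|EJ-e|\le C(ha+\sqrt{h\nu}),\qquad \sqrt h\,|S|\le\ell\sqrt\nu+K\sqrt h\,a.\tag{9}
$$
Using $E|J|^2=|EJ|^2+h|S|^2$ and $E|H|^2=|EH|^2+\nu$, we get
$$
\begin{aligned}
E|J|^2&\le|e|^2+\ell^2\nu+C(ha^2+a\sqrt{h\nu}+h\nu),\\
E|H|^2&\ge|p|^2+\nu-C(ha^2+a\sqrt{h\nu}).
\end{aligned}
$$
Since $\lambda\ell<1$, Young's inequality gives, for all $0\le\mu\le\lambda$,
$$
E\big[\mu^2|J|^2-|H|^2\big]\le\mu^2|e|^2-|p|^2-c\nu+Cha^2.\tag{10}
$$
For $\mu=\operatorname{Lip}U$ the left side is nonnegative. Hence
$$(\operatorname{Lip}y)^2\le(\operatorname{Lip}U)^2+C_1h,$$
with $C_1$ independent of $U$.

Choose $\tau_0$ so that $C_1\tau_0\le(\lambda^2-L^2)/2$. Starting from the mollified $u(t,\cdot)$, we can then repeat Step 1 backwards through the whole block. This produces $C^1$ functions $U_i$ such that
$$
M_i:=\lambda^2I_d-DU_i^\top DU_i\quad\text{satisfies}\quad \tfrac12(\lambda^2-L^2)I_d\le M_i\le\lambda^2I_d.\tag{11}
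$$
Gaussian integration by parts gives $z=E[P^+]\sigma$ at the fixed point. So $|z|\le\lambda|\sigma|$, and hence $|z|+|\sigma|\le C(1+|x|+|y|)$. Running the fixed points forward from $X_s$ therefore gives a square-integrable discrete path with $\hat Y_i=U_i(\hat X_i)$.

**Step 3: a Lyapunov function.** In Step 2 take $U=U_{i+1}$, and write $M=M_i(x)$ and $M_+=M_{i+1}(X^+)$. For a unit vector $\iota$, choose $e=M^{-1}\iota$. Then $a\le C$, and (10) with $\mu=\lambda$ reads
$$E[J^\top M_+J]\le e^\top Me-c\nu+Ch.$$
Since $M_+$ is positive definite, $\iota^\top M_+^{-1}\iota\ge2\iota\cdot J-J^\top M_+J$. Also $2\iota\cdot e-e^\top Me=\iota^\top M^{-1}\iota$. Taking expectations and using (9), we obtain
$$
E[\iota^\top M_+^{-1}\iota]-\iota^\top M^{-1}\iota\ \ge\ c\nu-Ch-C\sqrt{h\nu}\ \ge\ \tfrac c2\nu-Ch .
$$
By (9) again, $\operatorname{Var}(P^+e)\le2\nu+2\lambda^2E|J-e|^2\le C(\nu+h)$. Sum over $\iota$ in an orthonormal basis and use $\operatorname{Var}P^+\le\lambda^4\operatorname{Var}(P^+M^{-1})$. With a new $c>0$,
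$$
c\operatorname{Var}P^+\le E\operatorname{tr}M_+^{-1}-\operatorname{tr}M^{-1}+Ch .
$$
This inequality telescopes along the path, and the traces are bounded by (11). With $a_i=\operatorname{Var}_i\big(DU_{i+1}(\hat X_{i+1})\big)$ and sums restricted to the block, we conclude that
$$
E_l\sum_{i\ge l}a_i\le C\qquad\text{for every }l.\tag{12}
$$

**Step 4: the Gaussian Poincaré inequality.** As a function of $\Delta W_i$, the variable $\hat Y_{i+1}-\hat Z_i\Delta W_i$ has derivative $(P^+-E_iP^+)\hat\sigma_i$. Hence
$$
E_i\int_{t_i}^{t_{i+1}}|\tilde Z_r-\hat Z_i|^2dr=\operatorname{Var}_i(\hat Y_{i+1}-\hat Z_i\Delta W_i)\le h|\hat\sigma_i|^2a_i\le ChG_ia_i,
$$
where $G_i=\max_{l\le i}(1+|\hat X_l|^2+|\hat Y_l|^2)$. Write $G_i=\sum_{l\le i}(G_l-G_{l-1})$, with $G=0$ before the block. The increments are adapted and nonnegative, so (12) gives $E\sum_iG_ia_i\le CE\max_iG_i$. With $N<\infty$ as in Lemma 5, it follows that
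$$
\|\tilde Z-\pi\tilde Z\|_I^2\le Ch\big(E\rho(X_s)+N^2\big).\tag{13}
$$

**Step 5: conclusion.** Relative to the original data, our path has $\mathrm{Def}_I\le Ch^2$ and $|\tilde Y_t-u(t,\tilde X_t)|\le Ch$. Lemma 5 and (13) give $N^2\le Ch(E\rho(X_s)+N^2)$. For small $h$ this yields $N^2\le ChE\rho(X_s)$. Finally,
$$\|Z-\pi Z\|_I\le\|Z-\pi\tilde Z\|_I\le N+\|\tilde Z-\pi\tilde Z\|_I\le C\sqrt{hE\rho(X_s)}.\qquad∎$$

## 4. Proof of Theorem 1

**One sweep.** Let $\phi$ be any Borel feedback with $\|\phi_i\|_\rho\le R$. Start both the sweep and the exact solution at $(t_j,x)$. We claim that the error on $[t_j,T]$ is at most $C\varepsilon^2$, where
$$
\varepsilon^2=\rho(x)\Big(h+h\sum_{i=j}^{n-1}\|\phi_i-u(t_i,\cdot)\|_\rho^2\Big).\tag{14}
$$
Linear growth gives $E\rho(\hat X_i)\le C\rho(x)$. Using only the Lipschitz continuity of $u$, we have
$$
|\phi_i(\hat X_i)-Y_{t_i}|\le\|\phi_i-u(t_i,\cdot)\|_\rho\sqrt{\rho(\hat X_i)}+L|\hat X_i-X_{t_i}|.
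$$
By (A), (6) and the Itô isometry,
$$
E|\hat X_l-X_{t_l}|^2\le C\varepsilon^2+Ch\sum_{i=j}^{l-1}E|\hat X_i-X_{t_i}|^2 .
$$
Gronwall's lemma gives $\max_lE|\hat X_l-X_{t_l}|^2\le C\varepsilon^2$.

On a block $I=[s,t]$, apply Lemma 4 with $\mathsf x\equiv0$ and $(\mathsf y,\mathsf z)=(\tilde Y-Y,\tilde Z-Z)$. The forward estimate, (6), (7) and Proposition 6 give $\|\gamma\|_I\le K_0N+C\varepsilon$. Hence $N\le C(\|\mathsf y_t\|_2+\varepsilon)$.

Since $\|\mathsf y_T\|_2\le C\varepsilon$, backward induction over the blocks gives $N\le C\varepsilon$ on each of them. The claim follows from (6), (7) and Proposition 6.

**Iteration.** Put $D_j^m=\|u^m_j-u(t_j,\cdot)\|_\rho^2$. The projection $\Pi$ does not increase the distance to $u$. So the claim gives a constant $A$ with
$$
D_j^m\le Ah+Ah\sum_{i=j}^{n-1}D_i^{m-1},\qquad D_j^0\le R^2 .
$$
For $j=0$, the right side also bounds $\mathrm{Err}/\rho(x)$.

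There are $\binom{n+r-1}{r}$ chains $0\le i_1\le\dots\le i_r<n$. Substituting the inequality into itself therefore bounds its right side by
$$
Ah\sum_{r\ge0}\binom{n+r-1}{r}(Ah)^r+R^2\binom{n+m-1}{m}(Ah)^m .
$$
Let $4Ah\le1$. The first term equals $Ah(1-Ah)^{-n}\le Ae^{2AT}h$. If $m\le n$, the second term is at most $R^2(2AT)^m/m!$. If $m>n$, it is at most $R^2(4Ah)^m\le4AR^2h$. This proves (4).

**Lower bound.** Take $d=q=1$, $b=y$, $\sigma=f=0$, $g(x)=x$ and $T<1$. Then (D) holds with $u(t,x)=x/(1-T+t)$. Write $u(t_i,x)=a_ix$. The iterates without truncation are $u_i^m(x)=a_i^mx$, where $a_i^0=0$ and
$$
a_i^m=\prod_{j=i}^{n-1}(1+ha_j^{m-1}),\qquad a_i=\prod_{j=i}^{n-1}(1+ha_j).
$$
By induction $0\le a_i^m\le a_i$, so $\Pi$ is inactive. Expanding the products gives
$$a_i-a_i^m\ge h\sum_{j=i}^{n-1}(a_j-a_j^{m-1}).$$
Since $a_j\ge1$, we obtain $a_0-a_0^m\ge h^m\binom{n+m-1}{m}\ge T^m/m!$. ∎

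In this example, condition (3.2) of [BZ] reads $Te^{3T}<e^{-1}$ and forces $T<0.21$. Theorem 1 covers every $T<1$. At $T=1$ the equation has no solution for $x\ne0$.

## 5. Proof of Theorem 2

**Part (a).** Put $\varepsilon^2=\mathrm{Def}+h\max_{i<n}E\rho(\hat X_i)$, which is finite. Split $[0,T]$ into blocks $[s_j,s_{j+1}]$ and let
$$d_j=\|\tilde Y_{s_j}-u(s_j,\tilde X_{s_j})\|_2 .$$

First compare the path on $[s_j,s_{j+1}]$ with the exact solution started at $(s_j,\tilde X_{s_j})$. Lemma 5 and Proposition 6 give $d_j\le C(d_{j+1}+\varepsilon)$. At the terminal time $d_j\le\varepsilon$, so $d_j\le C\varepsilon$ for all $j$.

Next compare the path with the exact solution started at $(0,x)$. Let $N_j$ be the quantity $N$ on the $j$th block, and put $N_{-1}=0$. The same two results give
$$N_j\le C(N_{j-1}+d_{j+1}+\varepsilon).$$
Hence $N_j\le C\varepsilon$ for all $j$, and $\mathrm{Err}\le C\varepsilon^2$. Finally,
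$$\varepsilon^2\le\mathrm{Def}+Ch\rho(x)+2h\,\mathrm{Err},$$
and the last term is absorbed for small $h$. The same proof and constants apply from any starting time on the grid.

**Part (b).** By (a), only existence remains. We use set-valued decoupling fields, with convexity supplied by the atomless noise. This device is familiar from equilibrium theory.

We need the following facts from [Au]. Consider a set-valued map on an atomless standard probability space, with nonempty compact values in a Euclidean space.

* If it has a Borel graph and an integrable bound, then its integral (the set of integrals of its selections) is nonempty, compact and convex.
* If it depends upper semicontinuously on a parameter, with a common integrable bound, then so does its integral.

We construct closed sets $\Gamma_i\subset\mathbb R^d\times\mathbb R^q$, with all sections $\Gamma_i(x)$ nonempty, that have the following property.

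> $(*)$ Every square-integrable $\mathcal F_{t_i}$-measurable pair with values in $\Gamma_i$ extends to a square-integrable solution of the scheme on $\{i,\dots,n\}$.

Let $\Gamma_n$ be the graph of $g$, and suppose that $\Gamma_{i+1}$ has been constructed. By $(*)$ and (a), each $(x,y)\in\Gamma_{i+1}$ satisfies $|y-u(t_{i+1},x)|\le C\sqrt{h\rho(x)}$. With $\lambda$ as in Section 3 and $h$ small, this gives
$$
|y|\le\lambda|x|+C\quad\text{on }\Gamma_{i+1}.\tag{15}
$$
The constants come from (a), so they do not deteriorate during the induction.

Use the notation of Step 1, now with the original coefficients. Define
$$
\mathcal T(x,y,z)=\big\{\mathcal B(x,z,\eta):\ \eta\text{ is a measurable function of }\Delta W,\ \ \eta\in\Gamma_{i+1}(X^+)\text{ a.s.}\big\}.
$$
This is the integral, against the law of $\Delta W$, of the sets
$$\big\{(\eta+hf(t_i,x,\eta,z),\ h^{-1}\eta\,\Delta W^\top):\eta\in\Gamma_{i+1}(X^+)\big\}.$$
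These sets have a closed graph in $(x,y,z,\Delta W)$. By (15), they are integrably bounded, locally uniformly in $(x,y,z)$. So $\mathcal T$ has a closed graph and nonempty compact convex values.

Apply (8), comparing with $(y,z,\eta)=0$, and use (15). For some $\kappa<1$, every $(y',z')\in\mathcal T(x,y,z)$ satisfies
$$
|(y',z')|_h\le\kappa|(y,z)|_h+C(1+|x|).
$$
Thus $\mathcal T(x,\cdot)$ maps a ball into itself, and Kakutani's theorem gives a fixed point. Every fixed point satisfies $|(y,z)|_h\le C(1+|x|)$. Consequently
$$\Gamma_i=\{(x,y):(y,z)\in\mathcal T(x,y,z)\text{ for some }z\}$$
is closed and has nonempty sections.

It remains to check $(*)$. Regard $\eta$ as an element of the separable space $L^2(\mathcal N(0,hI_k))$. The set of $(x,y,z,\eta)$ that realize a fixed point is closed, as one sees by passing to an almost everywhere convergent subsequence.

Given $(\hat X_i,\hat Y_i)\in\Gamma_i$, the von Neumann–Aumann measurable selection theorem therefore supplies an $\mathcal F_{t_i}$-measurable choice of $(\hat Z_i,\eta)$. Take a jointly measurable version of $\eta$, set $\hat Y_{i+1}=\eta(\Delta W_i)$, and define $\hat X_{i+1}$ by (2). By independence of $\Delta W_i$, equation (3) holds at step $i$. The new pair lies in $\Gamma_{i+1}$. It is square-integrable by (15) and the bound on fixed points, so it extends to time $T$. ∎

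## 6. Proof of Theorem 3

### Case (E)

We move the $z$-dependent part of the drift into the driver. This is a classical use of Girsanov's theorem; compare [DG].

**The auxiliary equation.** Exact solutions satisfy $|Z|\le L\sup|\sigma|$. Let $\chi(z)$ be a compactly supported Lipschitz function that equals $1$ on this ball. Put
$$
b^0=b(t,x,y,0),\qquad \theta=\chi(z)\,\sigma^\top(\sigma\sigma^\top)^{-1}(b-b^0).
$$
Both $\theta$ and $z\theta$ are bounded and satisfy (A). Replacing $b$ by $b^0+\sigma\theta$ preserves (A), (D) and the exact solutions, so we do so. The auxiliary equation has data
$$(b^0,\ \sigma,\ f+z\theta,\ g).$$

It satisfies (D) with the same $u$. To see this, take the exact solution of (1) from $(t,\xi)$ and put
$$W'_s=W_s+\int_t^{s\vee t}\theta(r,X_r,Y_r,Z_r)\,dr .$$
Under the Girsanov measure, $W'$ is a Brownian motion and $(X,Y,Z)$ solves the auxiliary equation driven by $W'$.

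The process $X$ solves an SDE with the Lipschitz coefficients $(b^0,\sigma)(s,x,u(s,x))$. So it is square-integrable under the new measure and adapted to $W'$. The same holds for $Y=u(\cdot,X)$ and for the bounded process $Z=d\langle Y,W'\rangle/ds$. Since $W'=W$ on $[0,t]$, the same functionals of $W$ give the required solution.

Theorem 1 now gives the first bound in (4). Let $\varepsilon^2=h+C^m/m!$, with $C$ large enough that both $u^m_i$ and $\phi_i=\Pi u_i^{m-1}$ are within $C\varepsilon$ of $u(t_i,\cdot)$ in $\|\cdot\|_\rho$.

**The final simulation.** Define $\hat X$ by (2), with $(\phi_i(\hat X_i),v^m_i(\hat X_i))$ in place of $(\hat Y_i,\hat Z_i)$. The output is
$$\big(\hat X_i,\ u_i^m(\hat X_i),\ v_i^m(\hat X_i)\big).$$
Since $\theta$ is bounded, $E\rho(\hat X_i)\le C\rho(x)$. We estimate the defect of the discrete path with $\hat Y_i=u_i^m(\hat X_i)$.

Condition on $\hat X_i=x'$, and put
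$$\delta=\varepsilon\sqrt{\rho(x')},\quad v=v_i^m(x'),\quad \vartheta=\theta(t_i,x',\phi_i(x'),v),\quad H(w)=u^m_{i+1}(x'+b^0h+\sigma w).$$
Here $b^0$ and $\sigma$ are evaluated at $(t_i,x',\phi_i(x'))$. Then $\hat Y_{i+1}=H(\Delta W+h\vartheta)$. Writing $H$ for $H(\Delta W)$, the definition of the sweep gives
$$
v=h^{-1}E[H\Delta W^\top],\qquad \hat Y_i=EH+hE\big[f(t_i,x',H,v)+v\,\theta(t_i,x',H,v)\big].
$$
Each of $H$, $\hat Y_{i+1}$, $\hat Y_i$ and $\phi_i(x')$ is within $C\delta$ of $u(t_i,x')$ in $L^2$.

Let $\mathcal E=\exp(\vartheta\cdot\Delta W-h|\vartheta|^2/2)$. The variables
$$\mathcal E-1-\vartheta\cdot\Delta W\qquad\text{and}\qquad \mathcal E\,(\Delta W-h\vartheta)-\Delta W$$
are centered and $O(h)$ in $L^2$. The Cameron–Martin formula therefore gives
$$
\begin{aligned}
E_i\hat Y_{i+1}&=E[H\mathcal E]=EH+hv\vartheta+O(h\delta),\\
\hat Z_i&=h^{-1}E[H\mathcal E\,(\Delta W-h\vartheta)^\top]=v+O(\delta).
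\end{aligned}
$$
Since $z\theta$ is Lipschitz, $E[v\,\theta(t_i,x',H,v)]=v\vartheta+O(\delta)$. Hence
$$\hat f_i=E_if(t_i,x',\hat Y_{i+1},\hat Z_i)+O(\delta).$$
The two forward residuals are also $O(\delta)$, and the terminal residual vanishes. So $\mathrm{Def}\le C\varepsilon^2\rho(x)$. Theorem 2(a) and $\hat Z_i=v+O(\delta)$ give the second bound in (4).

### Case (S)

We add the gradient $P_s=Du(s,X_s)$ as a backward component. Its equation is the characteristic BSDE of [MWZZ], studied in general by Fromm [Fr], who also suggested numerical uses. We derive it under our hypotheses.

**The auxiliary equation.** Let $p$ be a $q\times d$ matrix of operator norm at most $L$. Since $L\ell<1$, the equation
$$z=p\,\sigma(t,x,y,z)$$
has a unique solution $\zeta(t,x,y,p)$. Since $\sigma(t,x,y,0)$ is bounded, $\zeta$ is bounded, Lipschitz in $(x,y,p)$ and $\frac12$-Hölder in $t$.

Write $\sigma^j,z^j$ for the columns of $\sigma,z$. Let $V=(V^j)$ and $Q=(Q^j)$ be $k$-tuples of $q\times d$ matrices. For $\varphi\in\{b,f,\sigma^1,\dots,\sigma^k\}$ put
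$$\mathcal D\varphi=\varphi_x+\varphi_yp+\sum_l\varphi_{z^l}V^l,$$
with the derivatives evaluated at $(t,x,y,\zeta)$. Define $V$, and then $F$, by
$$
V^j=Q^j+p\,\mathcal D\sigma^j,\qquad F(t,x,y,p,Q)=\mathcal Df+p\,\mathcal Db+\sum_jQ^j\,\mathcal D\sigma^j.\tag{16}
$$
The first equation determines $V$ uniquely, because the linear part of its right side has norm at most $L\ell$.

We extend $\zeta$ and $F$ to all $p$ by projecting $p$ on the convex set of matrices of operator norm at most $L$. In $F$ we also project $Q$ on a ball, whose radius is fixed below. The auxiliary equation has:

* backward variable $(Y,P)$ and control $(Z,Q)$;
* forward coefficients $(b,\sigma)(t,x,y,\zeta(t,x,y,p))$;
* driver $\big(f(t,x,y,z),\,F(t,x,y,p,Q)\big)$;
* terminal function $(g,Dg)$.

It satisfies (A), and its forward coefficients do not involve the control. By Theorem 1, it suffices to show that each exact solution of (1) extends to a solution of the auxiliary equation with $P_s=Du(s,X_s)$. Then (D) holds with the Lipschitz field $(u,Du)$.

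**Identification of $Z$.** The function $Du$ is jointly continuous, because $u$ is continuous and $Du$ is uniformly Lipschitz in $x$. Hence
$$Y_{s+\varepsilon}-u(s+\varepsilon,X_s)=(P_s+o(1))(X_{s+\varepsilon}-X_s),$$
where $o(1)$ is bounded and tends to zero almost surely. Subtracting conditional means and comparing with (5) gives $Z_s=P_s\sigma_s$. That is, $Z_s=\zeta(s,X_s,Y_s,P_s)$. In particular, $Y_s$ and $Z_s$ are uniformly Lipschitz functions of $X_s$.

**The equation for $P$.** Let $(X^\varepsilon,Y^\varepsilon,Z^\varepsilon)$ be the difference quotient of the exact solutions started from $\xi+\varepsilon e$ and $\xi$. Then $|Y^\varepsilon|+|Z^\varepsilon|\le C|X^\varepsilon|$, so $\sup_s|X_s^\varepsilon|$ is bounded in $L^4$.

By Taylor's formula, the quotients satisfy the linearization of (1), and the relation $Y_s^\varepsilon=P_sX_s^\varepsilon$, up to errors $O(\varepsilon|X^\varepsilon|^2)$. Lemma 4, applied on successive short intervals, shows that they converge as $\varepsilon\to0$. The same lemma shows that the limiting linear problem has a unique solution, so the limit is linear in $e$.

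Denote the limit by $(\nabla X\,e,\nabla Y\,e,\nabla Z\,e)$. Then $\nabla Y=P\,\nabla X$ and $|\nabla Z\,e|\le C|\nabla X\,e|$ for all $e$. Consequently $\nabla Z^j=V^j\nabla X$ for a bounded adapted process $V$: take $V^j$ to be $\nabla Z^j$ times the pseudoinverse of $\nabla X$. The linearized equations become
$$
d\nabla X=\mathcal Db\,\nabla X\,ds+\sum_j\mathcal D\sigma^j\,\nabla X\,dW^j,\qquad d\nabla Y=-\mathcal Df\,\nabla X\,ds+\sum_jV^j\nabla X\,dW^j .
$$
The first is a linear SDE with bounded coefficients started at the identity, so $\nabla X$ is invertible. Itô's formula for $P=\nabla Y(\nabla X)^{-1}$ gives
$$
dP=-\Big(\mathcal Df+P\,\mathcal Db+\sum_jQ^j\mathcal D\sigma^j\Big)ds+\sum_jQ^jdW^j,\qquad Q^j=V^j-P\,\mathcal D\sigma^j .
$$
This agrees with (16). The process $Q$ is bounded by a constant independent of $(t,\xi)$, and we take the radius of the projection in $F$ to be at least that constant. Both projections are then inactive along the solution, so $(X,(Y,P),(Z,Q))$ solves the auxiliary equation. ∎
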